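\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=magenta]{hyperref}
\usepackage[letterpaper,margin=0.9in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremintr}{Theorem}
\renewcommand{\thetheoremintr}{\Alph{theoremintr}}
\newtheorem{corintr}[theoremintr]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\MML}{\mathrm{MML}}
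\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Mac}{\mathrm{M}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\DMod}{\mathrm{D}}
\newcommand{\pD}{{}^{p}\mathrm{D}}
\newcommand{\Du}{\mathbb{D}}
\newcommand{\RG}{R\Gamma}
\newcommand{\struct}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
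\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\mone}{\langle -1\rangle}

\title{On the quadratic Donaldson--Thomas invariants of oriented threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Metalinear algebraic cobordism, Donaldson--Thomas invariants, Grothendieck--Witt ring, factorization}
\subjclass[2020]{Primary 14N35, 14F42; Secondary 14C05, 19G12}

\begin{document}

\begin{abstract}
In this paper, we determine the degree zero Donaldson--Thomas invariants of oriented threefolds in metalinear algebraic cobordism. Let $X$ be a smooth projective threefold over a field $k$ of characteristic zero, with a square root of its canonical bundle. The derived Hilbert schemes of points of $X$ are then oriented, so they have classes in $\pi_{0,0}(\mathrm{MML})\cong\mathrm{GW}(k)$. We prove a closed product formula for the generating series of these classes. Its rank is the formula of Maulik--Nekrasov--Okounkov--Pandharipande, and its image in the Witt ring is $\mathrm{M}(q^2)^{c/2}$, where $\mathrm{M}$ is the MacMahon function and $c=\deg c_3(T_X\otimes K_X)$. Up to the normalization of the orientation, this is the formula that Viergever conjectured for $\mathbb{P}^3_{\mathbb{R}}$ and that Levine and Viergever proved for $(\mathbb{P}^1_{\mathbb{R}})^3$. The proof rests on a decomposition theorem for self-dual factorizable complexes on symmetric powers, which holds in every dimension at least three.
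\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hilbert scheme of $n$ points on a smooth projective complex threefold $X$ is very singular, but it has a virtual fundamental class of dimension zero \cite{Thomas}. The degree $I_n(X)$ of this class is the degree zero Donaldson--Thomas invariant. Maulik, Nekrasov, Okounkov and Pandharipande \cite{MNOP} conjectured that
\begin{equation}\label{eq:MNOP}
\sum_{n\geq0} I_n(X)\,q^n=\Mac(-q)^{c(X)},\qquad \Mac(q)=\prod_{m\geq1}(1-q^m)^{-m},\qquad c(X)=\deg c_3(T_X\otimes K_X),
\end{equation}
and proved this for toric $X$. Behrend and Fantechi treated Calabi--Yau threefolds \cite{BF}. The general case is due to Li \cite{Li} and to Levine and Pandharipande \cite{LP}. The second of these proofs is one of the best known applications of algebraic cobordism: it shows that the left hand side depends only on the cobordism class of $X$.

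Over a field $k$, one would like to refine such counts to elements of the Grothendieck--Witt ring $\GW(k)$. This requires an orientation, that is, a square root of the canonical bundle. The cobordism theory for this structure is the metalinear algebraic cobordism spectrum $\MML$. Nandy and Zolotarev \cite{NZ} showed that it differs from the special linear spectrum $\MSL$. They also computed the ring $\pi_{2*,*}(\MML)$, which receives the classes of oriented projective varieties; in degree zero it is $\GW(k)$. The aim of this paper is to prove the counterpart of \eqref{eq:MNOP} in that ring.

\subsection{Classical vs.\ quadratic Donaldson--Thomas invariants}
An \emph{oriented threefold} is a geometrically connected smooth projective threefold $X$ with a line bundle $L$ and an isomorphism $L^{\otimes2}\cong K_X$. Let $\Hb_n$ be the derived Hilbert scheme of $n$ points that underlies Donaldson--Thomas theory. Its dualizing sheaf has a square root $M_n$; this goes back to Nekrasov--Okounkov \cite{NO} and Levine \cite{LevOr}. The dualizing sheaf itself is nontrivial for $n\geq2$, even if $X$ is Calabi--Yau. So the natural home for the class of $\Hb_n$ is $\MML$ rather than $\MSL$, and we put
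\[ \DT_n(X):=[\Hb_n]\in\pi_{0,0}(\MML)\cong\GW(k). \]
Concretely, this is the class of the Serre duality form on $\RG(\Hb_n,M_n)$, see Appendix \ref{app}. The orientation of $\Hb_n$ can be rescaled by a unit $u\in k^\times$, which multiplies $\DT_n(X)$ by $\langle u\rangle$. We normalize the orientations by asking that they be compatible with unions of disjoint subschemes, see Proposition \ref{prop:orientation}.

\begin{theoremintr}\label{thmA}
Let $X$ be an oriented threefold over a field $k$ of characteristic zero. Then $c(X)$ is even, and in $\GW(k)[\![q]\!]$ we have
\[ \sum_{n\geq0}\DT_n(X)\,q^n=\prod_{m\geq1}\Bigl(\bigl(1-(-q)^m\bigr)\bigl(1-\mone(-q)^m\bigr)\Bigr)^{-m\,c(X)/2}. \]
\end{theoremintr}

\begin{corintr}\label{corB}
The series depends only on the class of $X$ in $\pi_{6,3}(\MML)$. Its image in $\W(k)[\![q]\!]$ is
\[ \Mac(q^2)^{c(X)/2}. \]
In particular, $\DT_n(X)$ is hyperbolic for odd $n$. For $k=\R$, the signatures of the $\DT_n(X)$ are the coefficients of $\Mac(q^2)^{c(X)/2}$, whatever the real locus of $X$ may be.
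\end{corintr}

Quadratic virtual classes were introduced by Levine \cite{LevCone}. Using them, Viergever \cite{Vie} showed that the signatures for $\Proj^3_\R$ vanish for odd $n$ and found the values $10$, $25$, $-50$ for $n=2,4,6$. She conjectured that the series is a power of the MacMahon function. Levine and Viergever \cite{LV} proved a modified form of her conjecture for $(\Proj^1_\R)^3$, where the series is $\Mac(q^2)^{-8}$, and a localized version for some other toric threefolds. These results use localization for the normalizer of a torus in $\mathrm{SL}_2$. To our knowledge, the full series had not been determined for $\Proj^3$, or for any threefold without such a group action.

Corollary \ref{corB} gives the series of \cite{LV} exactly. It gives the numbers of \cite{Vie} after the $n$-th orientation is multiplied by $(-1)^{n(n-1)/2}$, see Example \ref{ex:P3}. We do not compare our normalization with theirs in general; over $\R$, a rescaling can only change the sign of each signature. The classical formula \eqref{eq:MNOP} is an input to our proof, and characteristic zero is used throughout.

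\subsection{Factorization with a symmetric form}
We use neither localization nor degeneration. Instead, we push $M_n$ forward to the symmetric power $S^nX$. The resulting complexes $\cF_n$ are self-dual and \emph{factorizable}: near a sum of disjoint cycles, $\cF_{a+b}$ is the external product of $\cF_a$ and $\cF_b$. The following theorem describes all such systems; the precise statements are Theorem \ref{thm:decomposition} and Corollary \ref{cor:series}.

\begin{theoremintr}\label{thmC}
Let $X$ be a smooth projective variety of dimension $d\geq3$ over a field of characteristic zero. Let $(\cF_n)$ be a factorizable system of sign $\epsilon=\pm1$ on its symmetric powers, in the sense of Definition \ref{def:system}. Then every $\cF_n$ has a canonical self-dual filtration, and $\bigoplus_n\gr\cF_n$ is isometric to a free graded-commutative algebra on self-dual complexes $\cG_m$ supported on the small diagonals. If $d$ is odd, the $\cG_m$ are hyperbolic. In that case there are integers $e_m$ with
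\[ \sum_{n\geq0}[\RG(\cF_n)]\,q^n=\prod_{m\geq1}\Bigl(\bigl(1-(\epsilon q)^m\bigr)\bigl(1-\mone(\epsilon q)^m\bigr)\Bigr)^{-e_m}, \]
so the series is determined by its rank.
\end{theoremintr}

The model for this statement is the factorization lemma of Okounkov \cite[\S5.3]{Okounkov}, which is an identity in $K$-theory. The d\'evissage used there does not respect duality. We replace it by the half-integral perverse filtration of Kashiwara \cite{Kashiwara}, which is both self-dual and multiplicative. The diagonals have codimension at least three, and this forces the graded pieces to split by support. The outcome has the shape of the decomposition theorems of G\"ottsche--Soergel \cite{GS} and Davison--Meinhardt \cite{DM}, although no Hodge theory is involved. We work with induced $\cD$-modules \cite{Saito} rather than with coherent sheaves, because we do not know whether the Hilbert--Chow morphism extends to $\Hb_n$.

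\subsection{Outline}
In Section \ref{sec:prelim}, we compute symmetric powers of hyperbolic forms and construct the self-dual filtration. In Section \ref{sec:fact}, we prove Theorem \ref{thmC}. In Section \ref{sec:hilb}, we orient the derived Hilbert schemes and show that they give a factorizable system. In Section \ref{sec:comp}, we deduce Theorem \ref{thmA} and Corollary \ref{corB}. These sections deal with the Serre duality form; Appendix \ref{app} identifies it with the class in $\MML$.

\subsection{Notations and conventions}
The field $k$ has characteristic zero. Schemes and derived schemes are separated and of finite type over $k$, unless they are test objects. Complexes are graded cohomologically, and tensor products follow the Koszul sign rule. We write $h=1+\mone\in\GW(k)$. An element of $\GW(k)$ is determined by its rank and its image in the Witt ring $\W(k)$. The empty set has dimension $-\infty$.

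\section{Preliminaries on symmetric complexes and \texorpdfstring{$\cD$}{D}-modules}\label{sec:prelim}

In this section, we collect the linear algebra and the facts on $\cD$-modules that we need. The main point is Proposition \ref{prop:filtration}, which provides the self-dual filtration.

\subsection{Symmetric complexes}
\begin{definition}
A \emph{symmetric complex} is a complex $C$ of $k$-vector spaces with finite dimensional total cohomology, together with a perfect graded-symmetric pairing $b\colon C\otimes C\to k$. Its class is
\[ [C]:=[H^0(C),b]+\sum_{i>0}(-1)^i\dim H^i(C)\cdot h\in\GW(k). \]
\end{definition}
The rank of $[C]$ is $\chi(C)$, and its Witt class is that of $H^0(C)$. The class is additive in orthogonal sums and multiplicative in tensor products.

\begin{notation}
Let $(V,b)$ be a symmetric complex with zero differential, and let $\epsilon=\pm1$. Let $\Sigma_j$ act on $V^{\otimes j}$ so that a transposition acts by $\epsilon$ times the Koszul symmetry. We denote by $\Sym^j_\epsilon V$ the subspace of invariants, with the form $\frac{1}{j!}b^{\otimes j}$. We put $\sigma_\epsilon(V;t)=\sum_j[\Sym^j_\epsilon V]\,t^j$.
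\end{notation}

\begin{lemma}\label{lem:fock}
If $V=N\oplus N^\vee$ is the hyperbolic form on a graded vector space $N$, then
\[ \sigma_\epsilon(V;t)=\bigl((1-\epsilon t)(1-\epsilon\mone t)\bigr)^{-\epsilon\chi(N)}. \]
\end{lemma}
\begin{proof}
The shuffle map identifies $\bigoplus_{r+s=j}\Sym^r_\epsilon V\otimes\Sym^s_\epsilon V'$ with $\Sym^j_\epsilon(V\perp V')$. It is an isometry, since the number $\binom{j}{r}$ of shuffles accounts for the factorials. Hence $\sigma_\epsilon$ takes orthogonal sums to products. We may thus assume that $V$ has a basis $e,f$ in degrees $i,-i$, with $b(e,f)=1$, $b(f,e)=(-1)^i$ and $b(e,e)=b(f,f)=0$.

A word of length $2r$ with $r$ letters $e$ and $r$ letters $f$ pairs nontrivially only with the complementary word. The value is $(-1)^{i\binom{2r}{2}}(-1)^{ir}=1$. Invariants in which $e$ and $f$ occur a different number of times span a hyperbolic summand.

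Suppose that $(-1)^i=\epsilon$. The invariants have a basis $w_{r,s}$, where $w_{r,s}$ is the sum of all words with $r$ letters $e$ and $s$ letters $f$. The vector $w_{r,r}$ has norm $\binom{2r}{r}/(2r)!=(r!)^{-2}$, which is a square. So the series has rank $(1-\epsilon t)^{-2}$ and Witt class $(1-t^2)^{-1}$.

Suppose that $(-1)^i=-\epsilon$. The invariants have the basis $1,e,f,e\otimes f-f\otimes e$, and the last vector has norm $-1$. So the series has rank $(1-\epsilon t)^2$ and Witt class $1-t^2$. In both cases these agree with the stated formula.
\end{proof}

\subsection{Induced \texorpdfstring{$\cD$}{D}-modules}
For a derived scheme $Y$, let $\DMod(Y)$ be the stable $\infty$-category of right $\cD$-modules on $Y$. We use the following standard facts, see \cite{GR}, \cite[\S5]{DG} and \cite{Saito}.
\begin{enumerate}[label=(D\arabic*)]
\item The category $\DMod(Y)$ depends only on $Y_\red$ and satisfies \'etale descent. If $Y$ is closed in a smooth scheme $V$, it is the category of complexes of $\cD_V$-modules supported on $Y$. We write $\cH^i$ and $\DMod^{\leq i}$, $\DMod^{\geq i}$ for the standard $t$-structure, and $\RG_Z$ for local cohomology along a closed subset $Z$.
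\item Bounded complexes with coherent cohomology, which we call \emph{coherent}, have a duality $\Du$. \'Etale pullback, external product and proper pushforward preserve coherence and commute with $\Du$. \'Etale pullback, external product and finite pushforward are $t$-exact.
\item There is an induction functor $\ind$ from bounded coherent complexes of $\struct_Y$-modules to coherent objects of $\DMod(Y)$. It commutes with the three operations of (D2) and takes Serre duality to $\Du$. On a smooth scheme $V$ it is $F\mapsto F\otimes_{\struct_V}\cD_V$.
\end{enumerate}

A \emph{form} on a coherent complex $\cF$ is an isomorphism $\cF\to\Du\cF$ that equals its transpose. The functors in (D2) and (D3) take forms to forms. If $Y$ is proper, we write $\RG(\cF)$ for the pushforward to $\Spec k$; a form makes it a symmetric complex. By (D3), $\RG(\ind F)$ is the usual cohomology $\RG(Y,F)$, and a form induced from $F$ gives the Serre duality pairing.

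\begin{definition}
Let $Y$ be a scheme. An object of $\DMod(Y)$ is \emph{admissible} if, Zariski locally on $Y$, it is isomorphic to $F\otimes\cD_V$. Here $Y\subset V$ is a closed embedding in a smooth scheme, and $F$ is a bounded coherent complex on $V$ with set-theoretic support in $Y$.
\end{definition}
Admissibility is preserved by \'etale pullback, external product and duality.

\subsection{The self-dual filtration}
\begin{definition}
For $c\in\frac12\Z$, define two classes of coherent complexes on a scheme $Y$:
\begin{align*}
\cF\in\pD^{\leq c}&\iff \dim\supp\cH^i(\cF)\leq2(c-i)\ \text{ for all } i,\\
\cF\in\pD^{\geq c}&\iff \RG_Z\cF\in\DMod^{\geq c-\frac12\dim Z}\ \text{ for all closed } Z\subset Y.
\end{align*}
We say that $\cF$ is \emph{pure of phase $c$} if it lies in both.
\end{definition}
Both classes are closed under extensions and direct summands. They are preserved by finite pushforward, because it is $t$-exact and commutes with local cohomology. As an example, the complex induced from a vector bundle on a smooth $e$-fold, placed in degree $i$, is pure of phase $i+e/2$.

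\begin{proposition}\label{prop:filtration}
Let $\cF\in\DMod(Y)$ be admissible.
\begin{enumerate}
\item There is a unique finite increasing filtration $(\cF^{\leq c})_{c\in\frac12\Z}$ of $\cF$ whose quotients $\gr^c\cF$ are pure of phase $c$. It is functorial, and its terms and quotients are admissible.
\item The functor $\gr=\bigoplus_c\gr^c$ commutes with \'etale pullback, extension of $k$, external product and duality. In particular, a form on $\cF$ induces a form on $\gr\cF$ that pairs $\gr^c$ with $\gr^{-c}$.
\item If $Y$ is proper and $\cF$ has a form, then $[\RG(\cF)]=[\RG(\gr\cF)]$ in $\GW(k)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\mathcal A\in\pD^{\leq c}$ and $\mathcal B\in\pD^{\geq c+1/2}$, and put $Z=\supp\cH^i(\mathcal A)$. A map $\cH^i(\mathcal A)[-i]\to\mathcal B$ factors through $\RG_Z\mathcal B$. This complex lives in degrees greater than $c-\frac12\dim Z\geq i$, so the map is zero. Hence $\Hom(\mathcal A,\mathcal B)=0$. The same applies to $\mathcal A[j]$ for $j\geq0$, so the space of maps from $\mathcal A$ to $\mathcal B$ is contractible. Therefore the filtration, if it exists, is functorial and unique up to a contractible choice. By descent, it suffices to construct it locally.

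Let $\cF=F\otimes\cD_V$. The classes $\pD^{\leq c}$ and $\pD^{\geq c}$ make sense for coherent complexes of $\struct_V$-modules. Induction preserves and reflects them, since $\cD_V$ is locally free over $\struct_V$. For $\struct_V$-modules, the pair $(\pD^{\leq c},\pD^{\geq c+1})$ is described by the pointwise conditions of \cite{Kashiwara}, and the filtration is constructed there. It can also be obtained from the $t$-structures of \cite[Theorem 3.10]{AB}. Indeed, the perversity $x\mapsto\lfloor c-\frac12\dim\overline{\{x\}}\rfloor$ is monotone and comonotone, and its truncation triangles have outer terms in $\pD^{\leq c}$ and $\pD^{\geq c+1/2}$.

(2) By local duality, Serre duality exchanges $\pD^{\leq c}$ and $\pD^{\geq-c}$, see \cite[\S3]{AB}. So $\Du$ does the same for admissible complexes. \'Etale pullback and extension of $k$ preserve $\pD^{\leq c}$, and $\pD^{\leq c}\boxtimes\pD^{\leq c'}\subset\pD^{\leq c+c'}$. By duality, the corresponding statements for $\pD^{\geq}$ hold for admissible complexes. Thus the pulled back filtration, the dual filtration and the tensor product filtration have pure quotients. By uniqueness, they are the canonical filtrations. Passing from a filtered object to its associated graded commutes with all these operations.

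(3) The ranks agree by additivity. Put $C=\RG(\cF)$, $C'=\RG(\cF^{\leq0})$ and $C_0=\RG(\gr^0\cF)$. The form identifies $\cF/\cF^{\leq-1/2}$ with $\Du(\cF^{\leq0})$. The cartesian square with corners $\cF^{\leq0}$, $\cF$, $\gr^0\cF$ and $\cF/\cF^{\leq-1/2}$ therefore gives an exact sequence
\[ H^0(C')\to H^0(C)\oplus H^0(C_0)\to H^0(C')^\vee. \]
The second map is the transpose of the first for the difference of the two forms. So the image of $H^0(C')$ is a Lagrangian, and $C$ and $C_0$ have the same Witt class. Finally, $\RG(\gr\cF)$ is the orthogonal sum of $C_0$ and a hyperbolic complex.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $\cE\in\DMod^{\leq i}(Y)$ and $\cP\in\pD^{\geq c}$. Let $Z\subset Y$ be closed, with complement $\Omega$. If $i+1<c-\frac12\dim Z$, then restriction is a bijection
\[ \Hom(\cE,\cP)\xrightarrow{\simeq}\Hom(\cE|_\Omega,\cP|_\Omega). \]
\end{lemma}
\begin{proof}
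Both $\RG_Z\cP$ and $\RG_Z\cP[1]$ live in degrees greater than $i$, so they receive no nonzero maps from $\cE$. Now apply $\Hom(\cE,-)$ to the localization triangle of $\cP$.
\end{proof}

\section{Factorizable complexes on symmetric powers}\label{sec:fact}

In this section, we prove Theorem \ref{thmC}. Throughout, $X$ is a smooth projective variety of pure dimension $d$, and $S^n=S^nX$.

\begin{notation}
Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition of $n$ with $\ell=\ell(\lambda)$ parts. Addition of cycles is a finite map $a_\lambda\colon\prod_iS^{\lambda_i}\to S^n$. Its restriction to the open set $U_\lambda$ of pairwise disjoint cycles is an \'etale map $\alpha_\lambda\colon U_\lambda\to S^n$. We use the same notation for an ordered pair $(a,b)$. Let $A_\lambda$ be the group of permutations of equal parts of $\lambda$.

Let $\Delta_m\subset S^m$ be the small diagonal. Let $O_\lambda\subset S^n$ be the reduced stratum of cycles $\sum\lambda_ix_i$ with distinct geometric points $x_i$. Let $Y_\ell\subset S^n$ be the closed set of cycles with at most $\ell$ distinct points; it has dimension at most $\ell d$.
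\end{notation}

A point of $U_\lambda$ maps to a cycle with at least $\ell$ distinct points. Equality holds exactly on $\widetilde O_\lambda:=U_\lambda\cap\prod_i\Delta_{\lambda_i}$. Hence $\alpha_\lambda^{-1}(O_\lambda)=\widetilde O_\lambda$, and $\widetilde O_\lambda\to O_\lambda$ is an $A_\lambda$-torsor.

\begin{definition}\label{def:system}
A \emph{factorizable system of sign $\epsilon=\pm1$} consists of admissible complexes $\cF_n\in\DMod(S^n)$ with forms, where $\cF_0=k$ has the form $\langle1\rangle$, together with isometries
\[ \mu_{a,b}\colon(\cF_a\boxtimes\cF_b)|_{U_{a,b}}\xrightarrow{\simeq}\alpha_{a,b}^*\cF_{a+b}. \]
We require the following two conditions.
\begin{enumerate}[label=(F\arabic*)]
\item In the homotopy category, the maps $\mu_{a,b}$ are unital and associative, and exchanging the two factors takes $\mu_{a,b}$ to $\epsilon^{ab}\mu_{b,a}$.
\item For all $n$ and all $x,x'\in X(\bar k)$, the points $nx$ and $nx'$ of $S^n_{\bar k}$ have a common \'etale neighborhood on which the two pullbacks of $\cF_n$ are isomorphic.
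\end{enumerate}
\end{definition}

Fix such a system, and put $\cP_n=\gr\cF_n=\bigoplus_c\cP_n^c$. By Proposition \ref{prop:filtration}(2), the $\cP_n$ again form a factorizable system. Its structure maps preserve the phase $c$. All summands and maps below are graded by phase.

\begin{construction}
Suppose that we are given orthogonal summands $\cG_m\subset\cP_m$ for all parts $m$ of $\lambda$. Put $\cG_\lambda=\boxtimes_i\cG_{\lambda_i}$. Let $A_\lambda$ act on it so that a transposition of two factors $\cG_m$ acts by $\epsilon^m$ times the symmetry. This action is by isometries. We define
\[ \cS_\lambda:=(a_{\lambda*}\cG_\lambda)^{A_\lambda}\in\DMod(S^n), \]
and give it $|A_\lambda|^{-1}$ times the restriction of the pushforward form. In particular, $\cS_{(n)}=\cG_n$.
\end{construction}

\begin{theorem}\label{thm:decomposition}
Assume that $d\geq3$. There are orthogonal summands $\cG_n\subset\cP_n$, for $n\geq1$, with the following properties.
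\begin{enumerate}
\item The complex $\cG_n^c$ is supported on $\Delta_n$ and has cohomology only in degree $c-d/2$. In particular, it vanishes unless $c-d/2$ is an integer.
\item The complex $\cP_n$ is isometric to the orthogonal sum of the $\cS_\lambda$ over all partitions $\lambda$ of $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
We argue by induction on $n$. Suppose that $\cG_m$ is constructed for $m<n$, and let $\lambda$ be a partition of $n$ with $\ell\geq2$ parts. The complex $\cG_\lambda^c$ is a summand of $\gr^c(\boxtimes_i\cF_{\lambda_i})$, so it is pure of phase $c$. By (1), it has cohomology only in degree $c-\ell d/2$. Since $a_\lambda$ is finite, $\cS_\lambda^c$ has the same two properties. Its support lies in the closure of $O_\lambda$.

Put $\Omega_\ell=S^n\setminus Y_{\ell-1}$. Because $d\geq3$, we have $c-\ell d/2+1<c-(\ell-1)d/2$. So Lemma \ref{lem:extension} gives
\begin{equation}\label{eq:restriction}
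\Hom(\cS_\lambda^c,\mathcal Q)\cong\Hom(\cS_\lambda^c|_{\Omega_\ell},\mathcal Q|_{\Omega_\ell})\qquad\text{for every }\mathcal Q\in\pD^{\geq c}.
\end{equation}

\emph{Step 1: construction of $\iota_\lambda\colon\cS_\lambda\to\cP_n$.} Over $\Omega_\ell$, the complex $\cS_\lambda$ is supported on the closed subscheme $O_\lambda$. There it is the Galois descent of $\cG_\lambda$ along $\widetilde O_\lambda\to O_\lambda$. Thus $\alpha_\lambda^*\cS_\lambda\cong\cG_\lambda|_{U_\lambda}$ equivariantly. This isomorphism is an isometry. Indeed, on invariants the pushforward form is $|A_\lambda|$ times the descended form, and we have divided by that factor.

By (D1) and Galois descent, for every $\mathcal Q\in\DMod(\Omega_\ell)$ we have
\[ \Hom(\cS_\lambda|_{\Omega_\ell},\mathcal Q)\cong\Hom(\alpha_\lambda^*\cS_\lambda,\alpha_\lambda^*\mathcal Q)^{A_\lambda}. \]
Iterating $\mu$ gives an isometric map
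\[ \cG_\lambda|_{U_\lambda}\subset(\boxtimes_i\cP_{\lambda_i})|_{U_\lambda}\cong\alpha_\lambda^*\cP_n, \]
which is $A_\lambda$-invariant by (F1). It descends to an isometric map over $\Omega_\ell$. By \eqref{eq:restriction}, this extends uniquely to a map $\iota_\lambda\colon\cS_\lambda\to\cP_n$ on $S^n$.

\emph{Step 2: orthogonality.} Let $\lambda$ and $\nu$ be partitions of $n$ with $\ell=\ell(\lambda)\geq\ell(\nu)\geq2$. Through $\iota_\lambda$ and $\iota_\nu$, the form of $\cP_n$ induces maps
\[ \cS^c_\lambda\to\Du(\cS_\nu^{-c})\cong\cS_\nu^c. \]
By \eqref{eq:restriction}, they are determined by their restrictions to $\Omega_\ell$. If $\lambda\neq\nu$, the two supports are disjoint in $\Omega_\ell$, so the maps vanish. If $\lambda=\nu$, they are the identity by Step 1.

Hence $\bigoplus_{\lambda\neq(n)}\iota_\lambda$ is an isometric map from a complex with a nondegenerate form. Its adjoint is a retraction. We obtain an orthogonal decomposition
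\[ \cP_n=\cR\perp\bigoplus_{\lambda\neq(n)}\cS_\lambda, \]
in which $\cR^c$ is pure of phase $c$.

\emph{Step 3: $\cR$ is supported on $\Delta_n$.} Let $\ell$ be minimal with $\supp\cR\subset Y_\ell$, and suppose that $\ell\geq2$. Choose a partition $\nu$ with $\ell$ parts such that $O_\nu$ meets $\supp\cR$. By purity,
\[ \cR^c=\RG_{Y_\ell}\cR^c\in\DMod^{\geq c-\ell d/2}. \]
Now decompose each factor of $\alpha_\nu^*\cP_n\cong(\boxtimes_i\cP_{\nu_i})|_{U_\nu}$ by the induction hypothesis. One summand is $\cG_\nu$. Every other summand involves at least $\ell+1$ parts, so its component of phase $c$ lives in degrees at most $c-(\ell+1)d/2$. Thus the cone of $\alpha_\nu^*\iota_\nu$ in phase $c$ has no cohomology in degrees $\geq c-\ell d/2$. But $\alpha_\nu^*\cR^c$ is a summand of this cone. Therefore $\alpha_\nu^*\cR=0$. This is a contradiction, since the image of $\alpha_\nu$ contains $O_\nu$.

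\emph{Step 4: conclusion.} Put $\cG_n=\cR$, so that (2) holds. By Step 3 and purity, $\cG_n^c\in\DMod^{\geq c-d/2}$. The other summands of $\cP_n^c$ live in degrees at most $c-d$. Hence
\[ \cH^i(\cG_n^c)=\cH^i(\gr^c\cF_n)\qquad\text{for }i\geq c-d/2. \]
By (F2) and Proposition \ref{prop:filtration}(2), the support of this module contains either all points of $\Delta_n$ or none. If the module is nonzero, the condition $\cG^c_n\in\pD^{\leq c}$ gives $d\leq2(c-i)$. So $i=c-d/2$, which proves (1).
\end{proof}

\begin{corollary}\label{cor:series}
Assume that $d\geq3$, and let $V_m$ be the cohomology of $\RG(\cG_m)$. Then
\[ \sum_{n\geq0}[\RG(\cF_n)]\,q^n=\prod_{m\geq1}\sigma_{\epsilon^m}(V_m;q^m). \]
If $d$ is odd, there are integers $e_m$ such that this series equals
\[ \prod_{m\geq1}\Bigl(\bigl(1-(\epsilon q)^m\bigr)\bigl(1-\mone(\epsilon q)^m\bigr)\Bigr)^{-e_m}. \]
\end{corollary}
\begin{proof}
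By Proposition \ref{prop:filtration}(3), we may replace $\cF_n$ by $\cP_n$. Suppose that $\lambda$ has $j_m$ parts equal to $m$, so that $A_\lambda=\prod_m\Sigma_{j_m}$. By the K\"unneth formula, the cohomology of $\RG(\cS_\lambda)$ is isometric to $\bigotimes_m\Sym^{j_m}_{\epsilon^m}V_m$. The first formula now follows from Theorem \ref{thm:decomposition}(2).

If $d$ is odd, then $\cG_m^0=0$ by Theorem \ref{thm:decomposition}(1). The form pairs $\cG^c_m$ with $\cG_m^{-c}$. So $V_m$ is the hyperbolic form on the cohomology $N_m$ of $\bigoplus_{c>0}\RG(\cG^c_m)$. Lemma \ref{lem:fock} gives the second formula, with $e_m=\epsilon^m\chi(N_m)$.
\end{proof}

\section{The derived Hilbert scheme of points}\label{sec:hilb}

In this section, we construct a factorizable system of sign $-1$ from an oriented threefold $(X,L)$. We first establish two local properties of the derived Hilbert scheme, and then we orient it.

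\subsection{Locality}
Let $\Hb_n=\Hb_n(X)$ be the derived moduli space of pairs $(\cI,\tau)$. Here $\cI$ is a family of perfect complexes on $X$ whose geometric fibers are ideal sheaves of subschemes of length $n$, and $\tau$ is a trivialization of $\det\cI$. It is an open part of a fiber of the derived determinant map of \cite{STV}. Its classical truncation is the Hilbert scheme $H_n$, see \cite[Theorem 2.7]{PT}. Its tangent complex is the trace-free complex
\[ \mathbb T=R\pr_*R\mathcal Hom(\cI,\cI)_0[1],\qquad\pr\colon X\times\Hb_n\to\Hb_n. \]
Thus $\Hb_n$ is quasi-smooth of virtual dimension zero, and it induces the obstruction theory of \cite{Thomas,MNOP}. Its dualizing complex $\omega_n$ is a line bundle in degree zero \cite[\S2.2]{AG}. On $H_n$, the fundamental local isomorphism for Koszul complexes identifies $\omega_n$ with $(\det\mathbb T)^{-1}$.

Let $\pi\colon(H_n)_\red\to S^n$ be the Hilbert--Chow morphism. It is proper and surjective, and its geometric fibers are connected \cite{Fogarty}. For an \'etale map $W\to S^n$, we denote by $\Hb_n|_W$ the unique \'etale derived scheme over $\Hb_n$ that extends $(H_n)_\red\times_{S^n}W$.

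\begin{lemma}\label{lem:locality}
\begin{enumerate}
\item The union of disjoint subschemes extends to associative and commutative isomorphisms $(\Hb_a\times\Hb_b)|_{U_{a,b}}\cong\Hb_{a+b}|_{U_{a,b}}$.
\item Let $W\subset X$ be open, and let $g\colon W\to X'$ be an \'etale map to a smooth projective threefold. Let $W^{(n)}\subset S^nW$ be the open set of cycles on whose geometric support $g$ is injective. Then $W^{(n)}\to S^nX'$ is \'etale, and $\Hb_n(X)|_{W^{(n)}}\cong\Hb_n(X')|_{W^{(n)}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map in (2) is \'etale because $g$ identifies the formal neighborhoods of the supports. Let $T$ be a derived affine scheme, and let $Z\subset X\times T$ be a closed subset that is finite over $T$. Let $\mathcal N(Z)$ be the space of pairs $(\cI,\tau)$ on $X\times T$ such that $\cI$ is perfect and is a line bundle away from $Z$.

Pairs $(\cI,\tau)$ satisfy Nisnevich descent. On any derived scheme, the pairs for which $\cI$ is a line bundle form a contractible space, since then $\cI=\det\cI$. It follows that $\mathcal N(Z)$ does not change if $X\times T$ is replaced by a Nisnevich neighborhood of $Z$. It also follows that $\mathcal N(Z\sqcup Z')\simeq\mathcal N(Z)\times\mathcal N(Z')$, compatibly with permutations and with further unions. Being an ideal sheaf of given colength on the geometric fibers is a condition near $Z$.

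A $T$-point of $\Hb_{a+b}|_{U_{a,b}}$ is a point of $\Hb_{a+b}$ with a splitting of its support into closed parts of degrees $a$ and $b$. This gives (1). In (2), the support $Z\subset W\times T$ of a family embeds into $X'\times T$. It is open and closed in the preimage of its image. After removing the rest of this preimage, $W\times T$ is a Nisnevich neighborhood of $Z$ in both $X\times T$ and $X'\times T$. This gives (2).
\end{proof}

The next lemma is our substitute for a derived Hilbert--Chow morphism.

\begin{lemma}\label{lem:lift}
Let $U\subset X$ be an affine open subset, and put $T=\Hb_n|_{S^nU}$. There are a closed embedding $i\colon S^nU\to\A^N$ and a morphism $\tilde\pi\colon T\to\A^N$ that restricts to $i\circ\pi$ on $T_\red$.
\end{lemma}
\begin{proof}
In characteristic zero, the ring $\struct(S^nU)$ is generated by the power sums $\sum_jf(x_j)$ with $f\in\struct(U)$. So it suffices to extend each power sum from $T_\red$ to $T$.

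Let $Z\subset X\times T$ be the support of the universal subscheme. Away from $Z$, the trivialization $\tau$ is an isomorphism $\cI\cong\struct$. By Thomason's localization theorem, in the derived form of \cite{Toen}, it is represented by maps of perfect complexes
\[ \cI\leftarrow\mathcal J\to\struct \]
on $X\times T$ whose respective cones $A$ and $B$ are supported on $Z$. Since $Z\subset U\times T$, the function $f$ acts on $A$ and on $B$. The complexes $R\pr_*A$ and $R\pr_*B$ are perfect, so we can put
\[ t_f=\tr(f\mid R\pr_*B)-\tr(f\mid R\pr_*A)\in H^0(T,\struct_T). \]

At a geometric point $t$ of $T$, the value of $t_f$ is $\sum_xf(x)\bigl(\chi_x(B_t)-\chi_x(A_t)\bigr)$, where $\chi_x$ is the alternating sum of the lengths at $x$. The difference $\chi_x(B_t)-\chi_x(A_t)$ does not depend on the representing diagram, because any two diagrams are dominated by a third. On the fiber, $\tau$ extends to a nonzero multiple of the inclusion $\cI_t\to\struct$. Computing with this map, we find that the difference is the length of $\struct/\cI_t$ at $x$. So $t_f$ agrees with the power sum at all geometric points, and hence on $T_\red$.
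\end{proof}

\subsection{The normalized orientation}
An \emph{orientation} of $\Hb_n$ is a line bundle $M$ with an isomorphism $\rho\colon M^{\otimes2}\to\omega_n$. The square roots of a line bundle form a $\mu_2$-gerbe, and the \'etale topos does not see nilpotents or derived structure. Hence restriction is an equivalence from the groupoid of square roots of $\omega_n$ on $\Hb_n$ to the groupoid of its square roots on $(H_n)_\red$. The same holds over every \'etale map to $S^n$, and for products.

\begin{notation}
Let $p\colon\mathcal Z\to H_n$ be the universal subscheme. For a line bundle $E$ on $X$, put $E^{[n]}=p_*(E|_{\mathcal Z})$. Let $\overline M_n$ be the restriction of $(\det L^{[n]})^{-1}$ to $(H_n)_\red$. Over $U_{a,b}$, the splitting $L^{[a+b]}=L^{[a]}\oplus L^{[b]}$ gives associative isomorphisms
\[ m_{a,b}\colon\overline M_a\boxtimes\overline M_b\to\overline M_{a+b}. \]
Exchanging the factors takes $m_{a,b}$ to $(-1)^{ab}m_{b,a}$.
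\end{notation}

Lemma \ref{lem:locality}(1) gives isomorphisms $\omega_a\boxtimes\omega_b\cong\omega_{a+b}$ over $U_{a,b}$. They are associative and commutative.

\begin{proposition}\label{prop:orientation}
There are isomorphisms $\rho_n\colon\overline M_n^{\otimes2}\to\omega_n|_{(H_n)_\red}$ that carry $m_{a,b}^{\otimes2}$ to the isomorphisms $\omega_a\boxtimes\omega_b\cong\omega_{a+b}$. Every other such system has the form $(u^n\rho_n)$ with $u\in k^\times$.
\end{proposition}
\begin{proof}
We first construct some $\rho_n$ for each $n$. Write $\chi(-,-)$ for the class of $R\pr_*R\mathcal Hom(-,-)$ in $K_0(H_n)$. From $[\cI]=[\struct]-[\struct_{\mathcal Z}]$ and Serre duality on $X$, we get
\[ [\mathbb T]=\chi(\struct,\struct_{\mathcal Z})+\chi(\struct_{\mathcal Z},\struct)-\chi(\struct_{\mathcal Z},\struct_{\mathcal Z})=[\struct^{[n]}]-[(K_X^{[n]})^\vee]-p_*[\struct_{\mathcal Z}^\vee|_{\mathcal Z}], \]
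where $\struct_{\mathcal Z}^\vee$ is the derived dual on $X\times H_n$. The map $p$ is finite and flat. So for a perfect complex $E$ of rank $r$ on $\mathcal Z$, we have
\[ \det p_*E\cong\Nm(\det E)\otimes(\det\struct^{[n]})^{\otimes r}, \]
see \cite[\S7.1]{Deligne}. The complex $\struct^\vee_{\mathcal Z}$ has rank zero, and its determinant is $\det\cI\cong\struct$. Hence the last term of $[\mathbb T]$ has trivial determinant, and
\[ \det\mathbb T\cong\det\struct^{[n]}\otimes\det K_X^{[n]}\cong(\det\struct^{[n]})^{\otimes2}\otimes\Nm(L)^{\otimes2}\cong(\det L^{[n]})^{\otimes2}. \]
This gives $\rho_n$. It is unique up to $k^\times$, since $(H_n)_\red$ is projective and geometrically connected. We take $\rho_0$ to be the identity.

The failure of compatibility with $m_{a,b}$ is a unit $c_{a,b}$ on the reduced scheme of $(H_a\times H_b)|_{U_{a,b}}$. This scheme is proper over $U_{a,b}$, with nonempty connected geometric fibers. Since $U_{a,b}$ is normal and the characteristic is zero, Stein factorization shows that $c_{a,b}$ comes from $U_{a,b}$. The complement of $U_{a,b}$ in the normal projective variety $S^a\times S^b$ has codimension at least three. Hence $c_{a,b}\in k^\times$.

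Associativity gives $c_{a,b}\,c_{a+b,1}=c_{a,b+1}\,c_{b,1}$. Rescale $\rho_2,\rho_3,\dots$ in turn so that $c_{n,1}=1$ for all $n$. Then $c_{a,b+1}=c_{a,b}$, so all $c_{a,b}$ equal $1$. Two compatible systems differ by scalars with $u_{a+b}=u_au_b$, which proves the last statement.
\end{proof}

\begin{definition}\label{def:DT}
Let $(M_n,\rho_n)$ be the orientation of $\Hb_n$ that extends $(\overline M_n,\rho_n)$. We call it \emph{normalized}. It makes $\RG(\Hb_n,M_n)$ a symmetric complex by Serre duality, and we put
\[ \DT_n(X):=[\RG(\Hb_n,M_n)]\in\GW(k). \]
\end{definition}
Proposition \ref{prop:class} shows that this agrees with the definition in the introduction. Theorem \ref{thmA} will hold for each normalized system, so the choice of $u$ does not matter.

\begin{remark}
Let $n\geq2$. Over $\bar k$, fix $n-1$ distinct points and let a tangent direction at one of them move in a pencil. This gives a line in $H_n$ on which $\det L^{[n]}$ has degree one. So $\omega_n$ is never trivial, and $\Hb_n$ has no special linear structure.
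\end{remark}

\begin{proposition}\label{prop:system}
The complexes $\cF_n:=\pi_*\ind M_n\in\DMod(S^n)$ form a factorizable system of sign $-1$, and $[\RG(\cF_n)]=\DT_n(X)$.
\end{proposition}
\begin{proof}
The definition makes sense because $\DMod(\Hb_n)=\DMod((H_n)_\red)$. The orientation is a form on $M_n$ for Serre duality. By (D2) and (D3), it gives a form on $\cF_n$, and $\RG(\cF_n)$ is isometric to $\RG(\Hb_n,M_n)$.

Since $X$ is projective, the sets $S^nU$ with $U$ affine cover $S^n$. The map $\tilde\pi$ of Lemma \ref{lem:lift} is proper, as it is proper on $T_\red$. By (D3),
\[ i_*(\cF_n|_{S^nU})\cong\ind(R\tilde\pi_*M_n). \]
So $\cF_n$ is admissible.

By Proposition \ref{prop:orientation}, the maps $m_{a,b}$ are isomorphisms of square roots. They therefore extend uniquely to isometries $M_a\boxtimes M_b\cong M_{a+b}$ on $\Hb_{a+b}|_{U_{a,b}}$, which satisfy the same identities. Applying $\pi_*\ind$, we obtain isometries $\mu_{a,b}$ satisfying (F1) with $\epsilon=-1$.

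For (F2), assume that $k=\bar k$, and let $x\in X(k)$. Choose an \'etale map from a neighborhood of $x$ to $\Proj^3$ that sends $x$ to a fixed point $o$. By Lemma \ref{lem:locality}(2), the derived Hilbert schemes of $X$ and of $\Proj^3$ become isomorphic over a common \'etale neighborhood of $nx$ and $no$. The threefold $\Proj^3$ is oriented by $\struct(-2)$. So we have two square roots of $\omega_n$ over this neighborhood, and the isomorphisms between them form a $\mu_2$-torsor.

On the reduced fiber over $nx$, both line bundles are isomorphic to $(\det\struct^{[n]})^{-1}$. This fiber is projective and connected, so the two maps $\rho_n$ differ there by a constant. Hence the torsor is trivial on the fiber. By proper base change, it is trivial over a smaller \'etale neighborhood of $nx$. Thus $\cF_n(X)$ at $nx$ is \'etale locally isomorphic to $\cF_n(\Proj^3)$ at $no$. As this holds for every $x$, condition (F2) follows.
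\end{proof}

\section{Computation of the invariants}\label{sec:comp}

In this section, we combine the previous results with the classical formula \eqref{eq:MNOP} and compare the answer with earlier computations.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop:system} and Corollary \ref{cor:series}, there are integers $e_m$ such that
\[ \sum_{n\geq0}\DT_n(X)\,q^n=\prod_{m\geq1}\Bigl(\bigl(1-(-q)^m\bigr)\bigl(1-\mone(-q)^m\bigr)\Bigr)^{-e_m}. \]
The rank of $\DT_n(X)$ is $\chi(\Hb_n,M_n)$. The virtual dimension is zero, so by the virtual Riemann--Roch theorem \cite{FG} this is the degree $I_n(X)$ of the virtual class. Formula \eqref{eq:MNOP} is proved over the complex numbers in \cite{Li,LP}. It holds over $k$, since $X$ is defined over a finitely generated subfield and both sides are invariant under field extension. Taking ranks, we get
\[ \prod_{m\geq1}\bigl(1-(-q)^m\bigr)^{-2e_m}=\prod_{m\geq1}\bigl(1-(-q)^m\bigr)^{-m\,c(X)}. \]
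The exponents in such a product are unique. Hence $2e_m=m\,c(X)$ for all $m$, and the case $m=1$ shows that $c(X)$ is even.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
The integer $c(X)=\deg(c_3-c_1c_2)$ is a Chern number. So it depends only on the image of $[X]$ under $\pi_{6,3}(\MML)\to\pi_{6,3}(\MGL)$. In $\W(k)$ we have $\mone=-1$, so the $m$-th factor in Theorem \ref{thmA} becomes $(1-q^{2m})^{-m\,c(X)/2}$.
\end{proof}

\begin{example}\label{ex:P3}
For $X=(\Proj^1)^3$ we have $c(X)=-16$, and the Witt series is $\Mac(q^2)^{-8}$, as in \cite{LV}. For $X=\Proj^3$ we have $c(X)=-20$. The first invariants are
\[ \DT_1=10h,\qquad\DT_2=70\langle1\rangle+80\mone,\qquad\DT_3=200h,\qquad\DT_4=-415\langle1\rangle-440\mone, \]
and the Witt series is
\[ \Mac(q^2)^{-10}=1-10q^2+25q^4+50q^6+\cdots. \]
Multiplying the $n$-th orientation by $(-1)^{n(n-1)/2}$ replaces $q^2$ by $-q^2$. This gives the values $10$, $25$, $-50$ of \cite{Vie}.
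\end{example}

\begin{remark}
The class of every oriented threefold vanishes in $\MML[\eta^{-1}]$, because the coefficients of that spectrum are concentrated in dimensions divisible by four, see \cite[\S5.2]{NZ}. The Witt classes of the $\DT_n(X)$ are nonzero in general. So they are invariants of the class of $X$ in $\MML$ that its $\eta$-periodization does not detect.
\end{remark}

\appendix
\section{Virtual classes in \texorpdfstring{$\MML$}{MML} and Serre duality}\label{app}

In this appendix, we identify the cobordism class of an oriented quasi-smooth scheme of virtual dimension zero with its Serre duality form. We reduce the statement to results of Levine--Raksit \cite{LR} and Bachmann--Wickelgren \cite{BW}.

Let $Y$ be a quasi-smooth derived scheme of virtual dimension zero with a closed embedding $i\colon Y\to P=\Proj^N$, and let $(M,\rho)$ be an orientation of $Y$. The scheme $\Hb_n$ has such an embedding. Indeed, for $m\gg0$ the line bundle $(\det R\pr_*\cI(m))^{-1}$ is ample on $H_n$, and sections of its high powers lift to $\Hb_n$ by Serre vanishing.

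The fundamental class of $i$ \c{}\cite{Khan} gives an element $i_*(1)\in\MML_Y^{2N,N}(P,\omega_P)$, where the twist is obtained from the orientation. Its pushforward to $\Spec k$ is the class $[Y]\in\pi_{0,0}(\MML)$. This group is $\GW(k)$ by \cite[Proposition B]{NZ}. The identification of $\omega_Y$ with the determinant of the cotangent complex involves a choice of sign. We take the one for which Grothendieck duality gives the standard form on Koszul complexes, as in \cite{BW}. Another choice would only rescale the orientation.

\begin{proposition}\label{prop:class}
We have $[Y]=[\RG(Y,M)]$ in $\GW(k)$.
\end{proposition}
\begin{proof}
The orientation $\MML\to\KQ$ of hermitian $K$-theory \cite[Remark 7.11]{HJNY} is the identity of $\GW(k)$ on $\pi_{0,0}$, so we may compute in $\KQ$. The group $\KQ_Y^{2N,N}(P,\omega_P)=\GW^N_Y(P,\omega_P)$ contains the class $i_*(1)$. It also contains the class of $i_*M$ with the form given by Grothendieck duality. We claim that these two classes agree.

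Choose a vector bundle torsor $P'\to P$ with $P'$ affine, and put $Y'=Y\times_PP'$. The conormal bundle of $Y'$ extends to a vector bundle $V^\vee$ on an affine Nisnevich neighborhood $P''$ of $Y'$ in $P'$. As $V^\vee$ is projective, its map to the conormal bundle lifts to the fiber of $\struct_{P''}\to\struct_{Y'}$. This gives a section $s$ of $V$. After shrinking $P''$, the derived zero locus of $s$ is $Y'$, and the orientation extends to $P''$.

By homotopy invariance and excision, pullback to $P''$ is an isomorphism on groups with supports. Both classes commute with smooth pullback. On $P''$, the first class is $s^*$ of the Thom class of $V$, by base change for fundamental classes. The second is the Koszul complex of $s$, twisted by the square root, with its standard form. This is again $s^*$ of the Thom class, which proves the claim.

Finally, the pushforward in $\KQ$ along the smooth projective morphism $P\to\Spec k$ is the one given by Serre duality \cite{LR,BW}. It takes the class of $i_*M$ to $[\RG(Y,M)]$.
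\end{proof}

\begin{remark}
The papers \cite{Vie,LV} use the virtual class of \cite{LevCone}, which is built from the classical normal cone. It agrees with the one above, by the argument of \cite[\S3.3]{Khan}. Namely, the classical deformation to the normal cone is closed in the derived deformation space and coincides with it over $\mathbb G_m$, and specialization commutes with proper pushforward.
\end{remark}

\end{document}
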